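\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nonconvex superlevel sets in long rounded triangles]{Strictly stable solutions in long rounded triangles may have nonconvex superlevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Y.~R.-Y.~Zhang: the minimal solution of $-\Delta u=f(u)$ in a smooth uniformly convex planar domain can be strictly stable and still have a nonconvex superlevel set. Our domain is an explicit rounding of a long triangle, and a single identity supplies all the comparison functions. The nonlinearity is positive, nondecreasing and convex, and we ask only that its one-dimensional half-width have a critical point, possibly degenerate. This covers all of Zhang's fold-admissible nonlinearities, and it holds whenever $f$ is superlinear.
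\end{abstract}

\maketitle

\section{Introduction}

Given a bounded smooth domain $\Omega\subset\mathbb R^2$ and a positive function $f$ on $[0,\infty)$, we study the shape of classical solutions to
\begin{equation}\label{eq:dirichlet}
\begin{cases}
-\Delta u=f(u) & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
One says that $u$ is \emph{quasiconcave} when all the sets $\{u>t\}$ are convex.

In convex domains, quasiconcavity is known for the torsion function by Makar-Limanov \cite{M1971}, for the first eigenfunction by Brascamp and Lieb \cite{BL1976}, and for sublinear powers by Kennington \cite{K1985}. Lions \cite[Remark 3]{L1981} expected it for general $f$, but Hamel, Nadirashvili and Sire \cite{HNS2016} found counterexamples. The corresponding property also fails for the constant mean curvature equation \cite{W2014} and for the translating mean curvature equation \cite{LLMQ2026}. The survey \cite{Z2026b} describes both sides of the subject.

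A solution is \emph{stable} when the first Dirichlet eigenvalue $\lambda_1(-\Delta-f'(u),\Omega)$ is nonnegative, and \emph{strictly stable} when it is positive. Cabr\'e and Chanillo \cite{CC1998} showed that a stable solution in a uniformly convex planar domain has a single critical point, which is nondegenerate. Brezis \cite[Open Problem 3]{B2003} asked whether stable solutions in convex domains are quasiconcave for $f(u)=e^u$ and $f(u)=(1+u)^p$. Zhang \cite{Z2026} recently proved that they need not be. Here we prove that theorem by a shorter argument and under a weaker hypothesis.

\subsection{The one-dimensional condition}

Our standing assumptions are
\begin{equation}\label{eq:f}
f\in C^2([0,\infty)),\qquad f>0,\qquad f'\ge0,\qquad f''\ge0.
\end{equation}
As in \cite{Z2026}, we write $U_A$ for the solution of
\begin{equation}\label{eq:ode}
-U_A''=f(U_A),\qquad U_A(0)=A,\qquad U_A'(0)=0.
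\end{equation}
For $A>0$, its first positive zero $h(A)$ is the \emph{half-width}. We shall assume that
\begin{equation}\label{eq:critical}
h'(A)=0\quad\text{for some }A>0.
\end{equation}
In \cite[Definition 1.1]{Z2026}, $f$ is called \emph{fold-admissible} when it satisfies \eqref{eq:f}, \eqref{eq:critical} and the following further conditions: $f$ and $h$ are of class $C^3$; $h''<0$ at the critical amplitude; and the first Dirichlet eigenvalue of $-d^2/d\xi^2-f'(U_A)$ on $(-h(A),h(A))$ is zero at that amplitude and positive just below it. We use none of these further conditions.

\subsection{Main theorem}

By a \emph{uniformly convex} domain we mean one whose boundary curvature has a positive lower bound. The \emph{minimal} solution of \eqref{eq:dirichlet} is the one lying below all classical solutions.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:f} and \eqref{eq:critical}; in particular, $f$ may be any fold-admissible nonlinearity. Then there are a bounded smooth uniformly convex domain $\Omega\subset\mathbb R^2$ and a level $t_0>0$ such that \eqref{eq:dirichlet} has a minimal solution $u$, this solution is strictly stable, and $\{x\in\Omega:u(x)>t_0\}$ is not convex.
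\end{theorem}

The fold-admissible case is \cite[Theorem 1.2]{Z2026}. In that paper the hypothesis is checked for $e^s$ and $(a+s)^p$ by two separate computations. Condition \eqref{eq:critical} follows from growth alone.

\begin{corollary}\label{cor:superlinear}
Assume \eqref{eq:f} and $f(s)/s\to\infty$ as $s\to\infty$. Then the conclusion of Theorem~\ref{thm:main} holds. This applies to $f(s)=\lambda e^s$ and $f(s)=\lambda(a+s)^p$ for all $\lambda,a>0$ and $p>1$.
\end{corollary}

\subsection{Mechanism of the construction}

Let $A_c$ be the first critical point of $h$, and put $h_c:=h(A_c)$. On each vertical section of the triangle $\{|\eta|<X<h_c\}$ we place the profile $U_A$, $A<A_c$, that fits it. Near the base $X=h_c$ the amplitude $A$ increases with infinite speed as a function of $X$, and so the resulting function $V$ is not quasiconcave. We then round the triangle and stretch it horizontally by a factor $1/\epsilon$.

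The discovery that a fold of $h$ destroys quasiconcavity in a slowly varying channel is due to Zhang \cite{Z2026}. Stretching a family of one-dimensional solutions, and trapping the true solution between sub- and supersolutions, is the method of Wang \cite{W2014}. Testing convexity at three points is taken from \cite{HNS2016,Z2026}; see also \cite[Section 3]{Z2026b}.

The proof in \cite{Z2026} designs a curved channel from a square-root expansion at the fold and closes it with caps. It then derives an $O(\epsilon^2)$ error estimate from a spectral gap and exponential barriers, and converts this into an estimate for the height of a level line. We avoid these steps in two ways. First, straight sides suffice, and one derivative along a chord detects the nonconvexity. Second, since $f>0$, a slowly modulated profile $U_{\alpha(X)}(\theta\eta)$ is a strict supersolution if $\theta>1$ and a strict subsolution if $\theta<1$. With $\theta>1$ we get existence, strict stability and an upper bound at once. With $\theta<1$ we get a lower bound by looking at a point of contact. Neither comparison depends on the exact boundary, so there is nothing to glue.

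\subsection*{Organization}

Section~\ref{sec:preliminaries} rounds the triangle and shows that $V$ is not quasiconcave. Section~\ref{sec:construction} proves the two bounds and deduces the results above.

\section{Preliminaries}\label{sec:preliminaries}

Besides standard linear elliptic theory and ODE theory, we use only the classical method of monotone iteration.

\begin{theorem}[\cite{A1971,S1972}]\label{thm:iteration}
Let $\Omega$ be a bounded smooth domain, and let $f\in C^1([0,\infty))$ be positive and nondecreasing. If $w\in C^2(\overline\Omega)$ satisfies $w\ge0$ and $-\Delta w\ge f(w)$ in $\Omega$, then \eqref{eq:dirichlet} has a minimal solution $u\in C^2(\overline\Omega)$, and $u\le w$.
\end{theorem}

Here $u$ is the increasing limit of the iterates $u_0=0$, $-\Delta u_{k+1}=f(u_k)$, $u_{k+1}|_{\partial\Omega}=0$. The maximum principle keeps these below $w$ and below every solution.

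\subsection{Planar geometry}

We round a triangle by the classical device of summing exponentials.

\begin{lemma}\label{lem:rounding}
Let $b>0$, and let $K$ be a nonempty compact subset of $T=\{(X,\eta):|\eta|<X<b\}$. There is a smooth uniformly convex domain $\mathcal O$ with $K\subset\mathcal O$ and $\overline{\mathcal O}\subset T$.
\end{lemma}

\begin{proof}
Put
$$
\Phi(X,\eta):=e^{N(\eta-X)}+e^{-N(\eta+X)}+e^{N(X-b)},\qquad \mathcal O:=\{\Phi<1\}.
$$
For $N>0$, the three exponents are all negative exactly on $T$. Hence $\overline{\mathcal O}\subset\{\Phi\le1\}\subset T$, and $K\subset\mathcal O$ once $N$ is large. The Hessian of $\Phi$ is positive definite and $\inf\Phi<1$, so $\mathcal O$ is convex and $\nabla\Phi\ne0$ on $\partial\mathcal O$. Thus $\partial\mathcal O$ is a smooth compact curve with curvature $D^2\Phi(\tau,\tau)/|\nabla\Phi|>0$, where $\tau$ is the unit tangent.
\end{proof}

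\subsection{One-dimensional fold}\label{sec:fold}

Extend $f$ to a $C^2$ function on $\mathbb R$ which is bounded on $(-\infty,0]$ and satisfies
$$
f\ge m:=f(0)/2>0\quad\text{on }\mathbb R.
$$
The extension need not be monotone or convex. For every $A\in\mathbb R$, the solution of \eqref{eq:ode} is even and concave, has $U_A'(\xi)<0$ for $\xi>0$, and satisfies
\begin{equation}\label{eq:parabola}
U_A(\xi)\le A-\tfrac m2\xi^2.
\end{equation}
In particular $f(U_A)$ is bounded, so $U_A$ exists on the whole line. By smooth dependence on the initial data, $(A,\xi)\mapsto U_A(\xi)$ is $C^2$ on $\mathbb R^2$. We write $\omega_A:=\partial U_A/\partial A$, and note that $\omega_A(0)=1$.

The implicit function theorem, applied to $U_A(h(A))=0$, shows that $h\in C^2((0,\infty))$ and
$$
h'(A)=\frac{\omega_A(h(A))}{|U_A'(h(A))|}.
$$
As $A\to0^+$, \eqref{eq:parabola} gives $h(A)\to0=:h(0)$, and the numerator tends to $\omega_0(0)=1$. So $h'>0$ for small $A>0$. Under \eqref{eq:critical}, $h$ therefore has a smallest critical point $A_c>0$:
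\begin{equation}\label{eq:fold}
h'>0\quad\text{on }(0,A_c),\qquad h'(A_c)=0.
\end{equation}
We set $h_c:=h(A_c)$, and let $h^{-1}:(0,h_c)\to(0,A_c)$ be the $C^2$ inverse of $h|_{(0,A_c)}$.

\subsection{The one-dimensional profile}

From now on,
$$
T:=\{(X,\eta):|\eta|<X<h_c\},\qquad V(X,\eta):=U_{h^{-1}(X)}(\eta).
$$
The function $V$ is positive and $C^2$ in $T$, and it decreases with $|\eta|$.

\begin{lemma}\label{lem:chord}
There are $t_0>0$, points $P_1,P_2\in T$, and a point $P_0$ on the segment $[P_1,P_2]$ such that
$$
V(P_0)<t_0<\min\{V(P_1),V(P_2)\}.
$$
\end{lemma}

\begin{proof}
Since $\omega_{A_c}(0)=1$, we can fix $\eta_c\in(0,h_c)$ with $\omega_{A_c}(\eta_c)>0$. Put $B:=U_{A_c}(\eta_c)\in(0,A_c)$, and let $\ell$ be the affine function with $\ell(h(B))=0$ and $\ell(h_c)=\eta_c$. For $B\le A\le A_c$ define
$$
P(A):=\bigl(h(A),\ell(h(A))\bigr),\qquad g(A):=U_A\bigl(\ell(h(A))\bigr).
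$$
By \eqref{eq:fold}, $P(A)$ moves strictly monotonically along the segment from $(h(B),0)\in T$ to $(h_c,\eta_c)\in\partial T$. For $A<A_c$ we thus have $P(A)\in T$ and $g(A)=V(P(A))>0$. Moreover, since $h'(A_c)=0$,
$$
g(B)=g(A_c)=B,\qquad g'(A_c)=\omega_{A_c}(\eta_c)>0.
$$
Hence $g(B')<B$ for some $B'\in(B,A_c)$. Choose $t_0\in(g(B'),B)$, and then $B''\in(B',A_c)$ so close to $A_c$ that $g(B'')>t_0$. Take $P_1=P(B)$, $P_0=P(B')$ and $P_2=P(B'')$.
\end{proof}

\section{Construction of counterexamples}\label{sec:construction}

\subsection{The stretched domains and the comparison functions}

Let $\mathcal O$ be a smooth uniformly convex domain with $\overline{\mathcal O}\subset T$. It will be chosen in Section~\ref{sec:nonconvexity}, independently of $\epsilon$. For $\epsilon>0$, its linear image
$$
\Omega_\epsilon:=\{(x_1,x_2):(\epsilon x_1,x_2)\in\mathcal O\}
$$
is again bounded, smooth and uniformly convex. In the variables $(X,\eta)=(\epsilon x_1,x_2)$ the Laplacian becomes $\Delta_\epsilon:=\epsilon^2\partial_X^2+\partial_\eta^2$.

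For any $C^2$ function $\alpha$ and any $\theta>0$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:identity}
-\Delta_\epsilon W-f(W)=(\theta^2-1)f(W)-\epsilon^2W_{XX},
\qquad W(X,\eta):=U_{\alpha(X)}(\theta\eta).
\end{equation}
Because $f\ge m$, this expression has the strict sign of $\theta-1$ wherever $\epsilon^2|W_{XX}|<m|\theta^2-1|$.

\subsection{The minimal solution and strict stability}

\begin{proposition}\label{prop:upper}
For all small $\epsilon>0$, problem \eqref{eq:dirichlet} in $\Omega_\epsilon$ has a minimal solution $u_\epsilon$. It is strictly stable, and $v_\epsilon(X,\eta):=u_\epsilon(X/\epsilon,\eta)$ satisfies $v_\epsilon\le V$ in $\mathcal O$.
\end{proposition}

\begin{proof}
By compactness, there is $\theta>1$ with $\theta|\eta|<X$ on $\overline{\mathcal O}$. Then $W(X,\eta):=V(X,\theta\eta)$ belongs to $C^2(\overline{\mathcal O})$, and $0<W\le V$ there. By \eqref{eq:identity} with $\alpha=h^{-1}$, the function $w(x):=W(\epsilon x_1,x_2)$ satisfies $-\Delta w>f(w)$ in $\Omega_\epsilon$ for all small $\epsilon$. Theorem~\ref{thm:iteration} provides the minimal solution $u_\epsilon\le w$, and so $v_\epsilon\le W\le V$.

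Strict stability follows from the usual convexity argument for minimal solutions (compare \cite{CR1975}). The function $z:=w-u_\epsilon\ge0$ satisfies
$$
-\Delta z>f(w)-f(u_\epsilon)\ge f'(u_\epsilon)z.
$$
Let $\varphi>0$ be a first Dirichlet eigenfunction of $-\Delta-f'(u_\epsilon)$ in $\Omega_\epsilon$, with eigenvalue $\lambda_1$. Its outer normal derivative is nonpositive, so Green's formula gives
$$
\lambda_1\int_{\Omega_\epsilon}z\varphi
=\int_{\Omega_\epsilon}\bigl(-\Delta z-f'(u_\epsilon)z\bigr)\varphi
-\int_{\partial\Omega_\epsilon}z\,\partial_\nu\varphi>0.
$$
As $z\varphi\ge0$, this forces $\lambda_1>0$.
\end{proof}

\subsection{A maximum-principle lower bound}

The next proof is an instance of Serrin's sweeping method \cite[Section 2.7]{S1973}. Our subsolutions are strict, so the second derivative test is all that is required.

\begin{proposition}\label{prop:lower}
Let $0<A<A_c$, and suppose that $\mathcal O$ contains the segment $\{X_*\}\times[-h(A),h(A)]$. Then, for all small $\epsilon>0$,
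$$
v_\epsilon(X_*,\eta)>U_A(\eta)\qquad\text{for }|\eta|\le h(A).
$$
\end{proposition}

\begin{proof}
Choose $r>0$ and $\theta\in(0,1)$ so that $\mathcal O$ contains the closed rectangle
$$
R:=\{(X,\eta):|X-X_*|\le r,\ \theta|\eta|\le h(A)\}.
$$
For $0\le s\le A$, define on $R$
$$
W_s(X,\eta):=U_{\alpha_s(X)}(\theta\eta),\qquad
\alpha_s(X):=s\Bigl(1-\frac{|X-X_*|^2}{r^2}\Bigr)\in[0,A].
$$
Since $U_0\le0$, we have $W_0\le0$ in $R$, and $W_s\le0$ on the vertical sides of $R$. On the horizontal sides, $\theta|\eta|=h(A)\ge h(\alpha_s(X))$ by \eqref{eq:fold}, so $W_s\le0$ there too. The derivatives $(W_s)_{XX}$ are bounded on $R$ uniformly in $s$. By \eqref{eq:identity}, for all small $\epsilon$,
$$
-\Delta_\epsilon W_s<f(W_s)\quad\text{in }R,\quad\text{for every }s\in[0,A].
$$

Recall that $v_\epsilon>0$ on $R$. The continuous function $\mu(s):=\min_R(v_\epsilon-W_s)$ is therefore positive at $s=0$. Suppose that $\mu(s)=0$ for some $s\in(0,A]$. Since $v_\epsilon>0\ge W_s$ on $\partial R$, the minimum is attained at an interior point. At that point $v_\epsilon=W_s$, and
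$$
0\ge-\Delta_\epsilon(v_\epsilon-W_s)>f(v_\epsilon)-f(W_s)=0,
$$
which is absurd. Hence $\mu(A)>0$. On the line $X=X_*$ this gives $v_\epsilon(X_*,\eta)>U_A(\theta\eta)\ge U_A(\eta)$ for $|\eta|\le h(A)$.
\end{proof}

\subsection{Nonconvexity of the actual level}\label{sec:nonconvexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_0$ and $P_j=(X_j,\eta_j)$, $j=0,1,2$, from Lemma~\ref{lem:chord}. For $j=1,2$ we have $V(P_j)>t_0$, so by continuity there is an amplitude $A_j\in(0,h^{-1}(X_j))$ with
$$
U_{A_j}(\eta_j)>t_0.
$$
Then $|\eta_j|<h(A_j)<X_j$. Thus the compact segment $S_j:=\{X_j\}\times[-h(A_j),h(A_j)]$ contains $P_j$ and lies in $T$. Let $\mathcal O$ be given by Lemma~\ref{lem:rounding} with $b=h_c$ and $K=S_1\cup S_2$. Being convex, $\mathcal O$ also contains $P_0$.

Fix $\epsilon$ small enough for Proposition~\ref{prop:upper}, and for Proposition~\ref{prop:lower} on both segments. The minimal solution $u_\epsilon$ in $\Omega:=\Omega_\epsilon$ is strictly stable, and
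$$
v_\epsilon(P_0)\le V(P_0)<t_0<U_{A_j}(\eta_j)<v_\epsilon(P_j),\qquad j=1,2.
$$
So $\{v_\epsilon>t_0\}$ contains $P_1$ and $P_2$ but not $P_0\in[P_1,P_2]$. It is not convex, and neither is its linear image $\{u_\epsilon>t_0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:superlinear}]
By concavity, $U_A\ge A/2$ on $[0,h(A)/2]$, and so $-U_A''\ge f(A/2)$ on that interval. Integrating twice gives
$$
\frac A2\ge A-U_A\Bigl(\frac{h(A)}2\Bigr)\ge f\Bigl(\frac A2\Bigr)\frac{h(A)^2}{8}.
$$
Hence $h(A)\to0$ as $A\to\infty$. By \eqref{eq:parabola}, also $h(A)\to0$ as $A\to0^+$. The positive function $h$ therefore has an interior maximum, and \eqref{eq:critical} holds.
\end{proof}

\begin{remark}
For $\lambda>0$, the half-width associated with $\lambda f$ is $\lambda^{-1/2}h$. Thus $\lambda f$ satisfies the hypotheses of Theorem~\ref{thm:main} whenever $f$ does. This gives the version for $-\Delta u=\lambda f(u)$ that is also stated in \cite{Z2026}.
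\end{remark}

\begin{remark}
The same proof works in $\mathbb R^n$ for $n\ge3$. Add the slow variables $Z=\epsilon(x_3,\dots,x_n)$, take $\mathcal O=\{\Phi(X,\eta)+|Z|^2<1\}$, and regard $V$ as independent of $Z$. In \eqref{eq:identity}, $\alpha$ may depend on $(X,Z)$, and $W_{XX}$ becomes the Laplacian in those variables. In the proof of Proposition~\ref{prop:lower}, replace $|X-X_*|$ by $|(X-X_*,Z)|$. The three points and the two segments are placed in the plane $Z=0$.
\end{remark}

\end{document}
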